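\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pref}{\succcurlyeq}
\renewcommand{\ge}{\geqslant}

\title{Condorcet Cycles and the Preference Reversal Paradox:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Peters (2017): with at least 4 alternatives, and an odd number of at least 15 voters or an even number of at least 24, every Condorcet extension sometimes rewards a voter for submitting her ranking upside down. One symmetric argument covers both parities and all numbers of alternatives. It needs two checks of a Condorcet winner, where the original proof needs eight. The argument also applies to irresolute voting rules.
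\end{abstract}

\section{Introduction}

A voting rule is a \emph{Condorcet extension} if it elects an alternative that wins all its pairwise majority contests whenever there is one. Moulin~\cite{Moulin} proved that, with four or more alternatives and enough voters, every such rule gives some voter a reason to abstain. Sanver and Zwicker~\cite{SZ} introduced a counterpart for a fixed electorate, the \emph{preference reversal paradox}, in which a voter gains by reporting the exact opposite of her ranking. Rules that are free of this paradox are called \emph{half-way monotonic}.

Sanver and Zwicker stated that no Condorcet extension is half-way monotonic when there are at least four alternatives and sufficiently many voters. Peters~\cite{Peters} reported an error in their argument and proved the result for all odd $n\ge 15$ and all even $n\ge 24$, where $n$ is the number of voters. He also showed by computer that these bounds are optimal for four alternatives. His impossibility proof consists of an induction lemma and two case analyses obtained with the help of SAT solvers, one for each parity. Each case analysis runs through seven profiles and ends in four Condorcet winners. We know of no shorter proof that attains both bounds. Xia's later probabilistic version of the theorem~\cite{Xia}, for instance, scales up a diagram of the same kind.

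We prove the impossibility theorem, with the same bounds, from a single profile. The profile consists of the four rotations of the ranking $abcd$, together with a small block of voters who rank $a$ and $b$ first. Two computations show that the winner has to be $c$ or $d$. When the block reverses its ballots, we get the same profile again, with the cycle rotated by two places. Now the winner has to be $a$ or $b$, so the block has gained.

The proof builds on earlier ideas. Excluding a candidate for winner by moving to a profile with a Condorcet winner is Moulin's method. Brandt, Geist, and Peters~\cite{BGP} used this symmetry of the alternatives to halve the work in proofs about abstention. For four alternatives and $n=24$, our profile and the reversals applied to it appear in the even case of~\cite{Peters}, with the names $c$ and $d$ exchanged. Padding with opposite ballots is also used there. The profiles of the odd case of~\cite{Peters}, however, are not symmetric. Our contribution is a symmetric profile for 15 voters that belongs to the same one-parameter family as the one for 24, and a placement of the additional alternatives that preserves the symmetry. These make the distinction between parities, the branching at an initial profile, and the second half of each case analysis unnecessary.

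Sections~\ref{sec:def} and~\ref{sec:method} fix notation, Section~\ref{sec:main} contains the proof, and Section~\ref{sec:ext} extends it to irresolute rules.

\section{Definitions}\label{sec:def}

Fix a set $A$ of $m$ alternatives and a set of $n$ voters. A \emph{ballot} is a linear order of $A$, written from best to worst. A \emph{profile} $P$ gives each voter $i$ a ballot $\pref_i$, and a \emph{voting rule} $f$ maps each profile to an alternative. We assume neither anonymity nor neutrality.

The \emph{margin} of $x$ over $y$ is the number of voters who rank $x$ above $y$, minus the number who rank $y$ above $x$. An alternative is the \emph{Condorcet winner} if its margin over every other alternative is positive. The rule $f$ is a \emph{Condorcet extension} if $f(P)$ is the Condorcet winner of $P$ whenever $P$ has one.

Write $P^i$ for the profile obtained from $P$ by reversing the ballot of voter $i$.

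\begin{definition}
A voting rule $f$ is \emph{half-way monotonic} if $f(P)\pref_i f(P^i)$ for every profile $P$ and every voter $i$, where $\pref_i$ is the ballot of $i$ in $P$.
\end{definition}

\section{Method}\label{sec:method}

We will reverse some ballots and keep track of the margins and of the winner. When a voter reverses her ballot, the margin of $x$ over $y$ falls by 2 if she had ranked $x$ above $y$, and rises by 2 otherwise.

For the winner, say that a voter ranks a set $D\subseteq A$ \emph{at the bottom} if she ranks every member of $D$ below every alternative outside $D$. A half-way monotonic rule has the following property.
\begin{equation}\tag{$*$}\label{eq:trap}
\parbox{0.85\linewidth}{\itshape If the winner lies in $D$, and some voters who rank $D$ at the bottom reverse their ballots, then the winner still lies in $D$.}
\end{equation}
To see this, let the voters reverse one at a time. At each step the new winner is weakly worse than the old one according to the ballot being reversed, so it cannot leave $D$.

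\section{The Impossibility Result}\label{sec:main}

Let $m\ge 4$, and let $n$ be odd and at least 15, or even and at least 24. Put $t=1$ if $n$ is odd and $t=2$ if $n$ is even. Then $n-(9t+6)$ is even and non-negative.

Given distinct alternatives $a,b,c,d$, let $X$ be the (possibly empty) set of all other alternatives. An \emph{$(a,b,c,d)$-profile} is a profile in which $9t+6$ of the voters cast the ballots below, and the remaining voters form pairs with opposite ballots. Each column is headed by the number of voters who cast it, and each voter may order the block $X$ in any way.
\[
\begin{array}{ccccc}
\toprule
2t & 2t+2 & 2t & 2t+2 & t+2\\
\midrule
a&b&c&d&a\\
b&c&d&a&b\\
c&d&a&b&X\\
d&a&b&c&d\\
X&X&X&X&c\\
\bottomrule
\end{array}
\]

\begin{lemma}\label{lem:main}
If $f$ is a half-way monotonic Condorcet extension, then $f(P)\in\{c,d\}$ for every choice of distinct $a,b,c,d\in A$ and every $(a,b,c,d)$-profile $P$.
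\end{lemma}

\begin{proof}
The opposite pairs cancel, so the margins of $P$ can be read off the five columns.

Suppose that $f(P)\in\{a\}\cup X$. Reverse $t+1$ of the ballots $bcdaX$. By~\eqref{eq:trap}, the winner stays in $\{a\}\cup X$. But $d$ becomes the Condorcet winner, a contradiction:
\[
\begin{array}{lcccc}
\toprule
\text{margin of $d$ over} & a & b & c & x\in X\\
\midrule
\text{in $P$} & 3t+2 & -t-2 & 2-3t & 7t+2\\
\text{after reversing $t+1$ ballots $bcdaX$} & t & t & 4-t & 5t\\
\bottomrule
\end{array}
\]

Suppose that $f(P)=b$. Reverse $t$ of the ballots $cdabX$, and then $t+1$ of the ballots $dabcX$. By~\eqref{eq:trap}, the winner lies in $\{b\}\cup X$ after the first step, and hence in $\{b,c\}\cup X$ after the second. But $a$ becomes the Condorcet winner, again a contradiction:
\[
\begin{array}{lcccc}
\toprule
\text{margin of $a$ over} & b & c & d & x\in X\\
\midrule
\text{in $P$} & 5t+2 & t+2 & -3t-2 & 9t+6\\
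\text{after reversing $t$ ballots $cdabX$} & 3t+2 & 3t+2 & -t-2 & 7t+6\\
\text{and then $t+1$ ballots $dabcX$} & t & t & t & 5t+4\\
\bottomrule
\end{array}
\]
This leaves only $c$ and $d$.
\end{proof}

\begin{theorem}[Peters~\cite{Peters}, Theorems 4 and 5]\label{thm:main}
Let $m\ge 4$. If $n\ge 15$ is odd or $n\ge 24$ is even, then no Condorcet extension is half-way monotonic.
\end{theorem}

\begin{proof}
Suppose that $f$ is a half-way monotonic Condorcet extension. Take an $(a,b,c,d)$-profile $P$, and obtain $P'$ by reversing the $t+2$ ballots $abXdc$ in its last column. Lemma~\ref{lem:main} gives $f(P)\in\{c,d\}$, and so $f(P')\in\{c,d\}$ by~\eqref{eq:trap}.

The renaming $a\leftrightarrow c$, $b\leftrightarrow d$ exchanges the first column with the third and the second with the fourth, and it turns $abXdc$ into the reversed ballot $cdXba$. Thus $P'$ is a $(c,d,a,b)$-profile, and Lemma~\ref{lem:main} gives $f(P')\in\{a,b\}$, a contradiction.
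\end{proof}

The theorem is now proved, but it is worth seeing where 15 and 24 come from. Give the five columns unknown sizes $p,q,p,q,r$. Every margin has the parity of $n$, so a positive margin is at least $t$. The reversals in the first case of the lemma preserve the sum of the margins of $d$ over $a$ and $b$, and also the sum of its margins over $a$ and $c$. Those in the second case preserve the sum of the margins of $a$ over $b$ and $d$. Each of these three sums must therefore be at least $2t$ in $P$, which means that
\[
q-r\ge t,\qquad q-p\ge t,\qquad p+r-q\ge t.
\]
Adding the last inequality to each of the others gives $p\ge 2t$ and $r\ge 2t$. Since $r$ has the parity of $n$, we get $r\ge t+2$, and then $q\ge 2t+2$. Our column sizes are thus the smallest for which this argument can work.

\section{Extension: Irresolute Rules}\label{sec:ext}

A \emph{set-valued} rule $F$ maps each profile to a non-empty set of alternatives. It is a Condorcet extension if $F(P)=\{x\}$ whenever $x$ is the Condorcet winner of $P$. Following~\cite{Peters}, we call $F$ \emph{optimistically} half-way monotonic if $\max F(P)\pref_i\max F(P^i)$ for all $P$ and $i$, and \emph{pessimistically} half-way monotonic if $\min F(P)\pref_i\min F(P^i)$ for all $P$ and $i$. Maxima and minima refer to the ballot $\pref_i$ of $i$ in $P$.

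\begin{theorem}[Peters~\cite{Peters}, Theorem 6]\label{thm:set}
For $m$ and $n$ as in Theorem~\ref{thm:main}, no set-valued Condorcet extension is optimistically or pessimistically half-way monotonic.
\end{theorem}

In~\cite{Peters} the two conditions receive separate arguments. One is enough, because the conditions are equivalent.

\begin{proof}
Reversing a ballot exchanges maxima with minima and reverses all comparisons. So the optimistic condition for $(P,i)$ is the same statement as the pessimistic condition for $(P^i,i)$, and we may assume that $F$ is pessimistically half-way monotonic.

If a voter ranks $D$ at the bottom, then a set meets $D$ exactly when her worst member of that set lies in $D$. Hence~\eqref{eq:trap} holds with ``the winner lies in $D$'' read as ``the set of winners meets $D$''. With this reading, the two cases of Lemma~\ref{lem:main} show that $F(P)\subseteq\{c,d\}$ for every $(a,b,c,d)$-profile $P$. For $P$ and $P'$ as in the proof of Theorem~\ref{thm:main}, it follows that $F(P')$ meets $\{c,d\}$ and is contained in $\{a,b\}$, a contradiction.
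\end{proof}

\section{Conclusions and Future Work}

The impossibility results for odd and even electorates are the cases $t=1$ and $t=2$ of one argument about a Condorcet cycle, and the thresholds 15 and 24 are the two values of $9t+6$. We have not reproved the matching possibility results of~\cite{Peters} for four alternatives and 13 or 22 voters, which rest on computer-generated tables and play no part in our proof. It would be interesting to find rules for these cases that can be verified by hand. Our argument also leaves open the question, raised in~\cite{Peters}, of whether fewer voters suffice when there are five or more alternatives.

\end{document}
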